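# Computing the Fractal Dimension of Basin Boundaries with an Optimal Number of Trajectories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The uncertainty method needs of order $\epsilon^{-\alpha}$ trajectories to resolve a basin boundary of codimension $\alpha$ at scale $\epsilon$. We present a branching algorithm that uses the same information, the final state of each trajectory, and is unbiased for every measurable partition into basins. For a class of regular boundaries it measures the uncertain fraction with $O(\log^2(1/\epsilon))$ trajectories, and the fractal dimension to accuracy $\delta$ with $O(\delta^{-2})$ trajectories. The class contains hyperbolic boundaries with one unstable direction in any phase space dimension, those of the preturbulent geometric Lorenz model, and hyperbolic Julia sets. We prove that both rates are optimal on the class, and that any method which chooses its initial conditions in advance needs a number of trajectories exponential in $1/\delta$.

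## METHOD SUMMARY

*Nature of mathematical problem.* Finding the uncertain fraction and the dimension of a basin boundary, with a prescribed error and confidence.

*Method of solution.* A branching random walk that changes basin at every step while its step length shrinks geometrically.

*Restrictions.* The guaranteed error bounds require a regularity constant $L$ as input. The constants grow exponentially with the phase space dimension.

*Running time.* $O(\delta^{-2})$ trajectories for accuracy $\delta$. All results are proved mathematically; no implementation or timing is reported.

*Unusual features.* No Lyapunov exponents, Markov partition or equilibration period are needed.

## LONG WRITE-UP

## 1 Introduction

Consider a flow $\dot{\bf X}={\bf F}({\bf X})$, or a map, in $d$ dimensions, with several attractors. The *fate* $\chi(x)$ of an initial condition $x$ is the attractor it reaches. Finding one fate means integrating one trajectory, which we call a *query*.

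An initial condition is $\epsilon$-uncertain if an error of size $\epsilon$ can change its fate. The fraction of such conditions typically obeys

$$f(\epsilon)\sim\epsilon^{\alpha},\qquad D_0=d-\alpha, \tag{1}$$

where $D_0$ is the box-counting dimension of the basin boundary [2]. Nusse and Yorke [3] justified the resulting uncertainty method for hyperbolic systems in one and two dimensions.

The *Ndynamics* package of Duarte, da Mota, de Oliveira, Ramos and Skea [1], updated in [4], automates this method. It perturbs many initial conditions, records the fraction $\bar f(\epsilon)$ of pairs with different fates, and fits (1). Such pairs are rare, so a relative error $\eta$ costs about $\eta^{-2}\epsilon^{-\alpha}$ queries.

Later work has attacked this cost in several ways.

- The output function method of de Moura and Grebogi [5] resolves the boundary along a line with about $\epsilon^{-(1-\alpha)}$ trajectories.
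- Basin entropy [6] and neural network estimators [7] start from a fixed grid of initial conditions.
- Leitão, Lopes and Altmann [8] sample escape times with a Metropolis walk. Their cost is polynomial according to heuristic arguments and numerical tests.
- Vilela, de Oliveira and Grisi [9] infer $\alpha$ by zooming in on one boundary point. Their analysis rests on a conjectured invariant measure and a scaling ansatz.

To our knowledge, no method based on fates has been proved to reach scale $\epsilon$ at less than a power-law cost, and the best possible cost was not known. The method presented here has the following features:

- it is exactly unbiased for any Borel fate map (Theorem 1);
- on regular boundaries it needs $O(\eta^{-2}\log^2(1/\epsilon))$ queries for $\bar f(\epsilon)$ and $O(\delta^{-2})$ for $D_0$ (Theorem 2);
- regularity is proved for three families of dynamical systems (Theorem 3);
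- its dependence on $\epsilon$ and $\delta$ cannot be improved (Theorem 4).

The framework is that of multilevel splitting and subset simulation [10, 11]. A squared-logarithmic cost is known there for certain Markov chain models, and we use the same expansion of the variance over common ancestors [12]. Our contributions are an exact passage between scales for uncertain pairs, a geometric bound on its variance, and the matching lower bounds.

Section 2 describes the routines, section 3 gives examples, section 4 compares performance, and section 5 concludes. The proofs are in the appendices.

## 2 The routines

Let $\chi$ be a Borel map from $\mathbb R^d$ to a finite set, and write $x\not\sim y$ when $\chi(x)\ne\chi(y)$. Distances are in the maximum norm, and $B(x,r)$ is the open cube of half-side $r$. The region under study is $\Omega=[0,1]^d$. Fix $0<\epsilon_0\le1$ and put

$$\epsilon_k=3^{-k}\epsilon_0,\qquad v_k=(2\epsilon_k)^d,\qquad \Omega_k=\{x:\operatorname{dist}(x,\Omega)\le\epsilon_k/2\}.$$

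The probability that a uniform perturbation of size $\epsilon_k$ changes the fate of $x$ is

$$q_k(x)=v_k^{-1}\operatorname{vol}\{y\in B(x,\epsilon_k):y\not\sim x\}.$$

The two-point uncertain fraction, the true uncertain fraction, and a slightly enlarged version of the latter are

$$\bar f_k=\int_\Omega q_k,\qquad f_k=\operatorname{vol}\{x\in\Omega:q_k(x)>0\},\qquad V_k=\operatorname{vol}\{x\in\Omega_k:q_k(x)>0\}.$$

Thus $\bar f_k\le f_k\le V_k$.

Let $\theta_k(z)$ be the fraction of $B(z,\epsilon_k/6)$ not occupied by its most common fate. For $k\le n-2$ define, with $0/0=0$, the correlation integral

$$I_{k,n}=\frac1{v_k}\iint_{z,z'\in\Omega,\ |z-z'|<\epsilon_k}\frac{q_n(z)\,q_n(z')}{\theta_k(z)}\,dz\,dz'.$$

**Definition.** For $L\ge1$, the fate map is *$L$-regular with exponent $\alpha\in[0,1]$* if, for all admissible $k,n$,

$$L^{-1}3^{-\alpha k}\le\bar f_k\le V_k\le L\,3^{-\alpha k}, \tag{2}$$

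$$I_{k,n}\le L\,3^{\alpha(k-2n)}. \tag{3}$$

Condition (2) is the scaling law (1) for both $f$ and $\bar f$. Condition (3) says that, in mean square, the fine structure is spread evenly over the coarse pieces of the boundary.

### *Summary*

- `Descend` carries a population of uncertain points from scale $\epsilon_0$ to scale $\epsilon_n$.
- `Ufraction` calibrates `Descend` and returns $\bar f_n$ to a given relative error.
- `Bdimension` uses `Ufraction` to return $D_0$.

### *Description*

### 2.1 Routine name: `Descend`

*Feature:* gives an unbiased estimate of $\bar f_n$.

*Parameters:* a depth $n\ge1$, a trial exponent $a\in[0,1]$ and a sample size $N$. Put

$$s=3^{d+a},\qquad M_k=3^{ak}N/\operatorname{vol}\Omega_0 .$$

*Synopsis:* all random choices below are independent.

1. Draw $N$ uniform points $x\in\Omega_0$, each with a uniform partner in $B(x,\epsilon_0)$. Those $x$ whose fate differs from their partner's are the *particles of level* 0.
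2. For $k=0,\dots,n-1$, each particle $x$ of level $k$ launches $\lfloor s\rfloor$ or $\lceil s\rceil$ *probes*, with mean $s$. A probe draws uniform points of $B(x,\epsilon_k)$ until it finds one, $y$, with $y\not\sim x$. If $|y-x|<\epsilon_{k+1}$ and $y\in\Omega_{k+1}$, then $y$ is a particle of level $k+1$. Otherwise $y$ is discarded.
3. Return $\hat f$, the number of level-$n$ particles in $\Omega$ divided by $M_n$.

**Theorem 1.** *For every Borel fate map, `Descend` terminates almost surely, $\mathbb E\hat f=\bar f_n$, and*

$$\mathbb E[\text{queries}]=2N+s\sum_{k<n}M_kV_k, \tag{4}$$

$$\operatorname{Var}\hat f\le\frac{(1+3^{d+1})\bar f_n}{M_n}+2\cdot36^d\sum_{k=0}^{n-2}\frac{I_{k,n}}{M_k}. \tag{5}$$

The same run also gives an unbiased estimate of the true fraction $f_n$. Launch one more probe from each counted particle, and divide the total number of draws by $M_n$.

### 2.2 Routine name: `Ufraction`

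*Feature:* computes $\bar f_n$ without prior knowledge of $\alpha$.

*Parameters:* $n$, $L$, a relative error $\eta\le1/2$ and a failure probability $\gamma\le1/2$.

*Synopsis:* a *stage* $(m,a,\eta',\gamma')$ returns the median of independent runs of `Descend` with depth $m$, exponent $a$ and

$$N=\lceil64\cdot72^dL^5m/\eta'^2\rceil .$$

The number of runs is the least odd integer not below $8\ln(1/\gamma')$. A run that would exceed a budget of $8\cdot3^{d+3}L^3mN$ queries is stopped and returns 0.

Let $J=\lceil\log_2n\rceil$ and $a_0=1/2$.

1. For $j=0,\dots,J-1$, perform the stage $(2^j,a_j,\frac12,\gamma2^{j-J-1})$. If its output is $F$, let $a_{j+1}$ be $-2^{-j}\log_3F$ clipped to $[0,1]$.
2. Return the output of the stage $(n,a_J,\eta,\gamma/2)$.

### 2.3 Routine name: `Bdimension`

*Feature:* computes $D_0=d-\alpha$.

*Parameters:* $L$, $\gamma$ and an accuracy $\delta\le1/2$.

*Synopsis:* call `Ufraction` with $n=\lceil\delta^{-1}\log_3(2L)\rceil$ and $\eta=1/2$. If its output is $F$, return $d+n^{-1}\log_3F$.

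**Theorem 2.** *Let $\chi$ be $L$-regular, and let $C_d$ denote a constant depending only on $d$.*

*(a) `Ufraction` makes at most $C_dL^8n^2\eta^{-2}\ln(1/\gamma)$ queries. With probability at least $1-\gamma$, its output is within $\eta\bar f_n$ of $\bar f_n$.*

*(b) `Bdimension` makes at most $C_dL^8\ln^2(2L)\,\delta^{-2}\ln(1/\gamma)$ queries. With probability at least $1-\gamma$, its output is within $\delta$ of $d-\alpha$.*

*(c) If the integrator reports wrong fates on a set of volume $\omega$, the failure probability grows by at most $3^nQ\omega$, where $Q$ is the bound on the number of queries.*

Part (c) accounts for finite integration time and precision. Suppose $\omega$ decays exponentially in both the integration time and the number of digits. Then it suffices to take both of order $n+\ln(1/\eta\gamma)$.

If $L$ is unknown, the choice $L=\ln(1/\delta)$ is valid for all small $\delta$ and costs only a polylogarithmic factor.

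## 3 Examples

In this section the basins are open, $\Sigma$ is the complement of their union, and every point of $\Sigma$ lies in the closure of at least two basins. Points of $\Sigma$ may be given any label. We assume that $\Sigma$ meets the interior of $\Omega$.

**(a) Hyperbolic boundaries in any dimension.** Take a $C^2$ diffeomorphism or vector field. Let $\Lambda$ be a compact, transitive, locally maximal hyperbolic set, not a single orbit, with one unstable direction. Suppose that every orbit from $\Sigma\cap\Omega$ tends to $\Lambda$. Suppose also that, near $\Lambda$, the set $\Sigma$ is the union of the local stable manifolds of $\Lambda$ (weak stable manifolds, for a flow). Let $D_u$ be the dimension of $\Lambda$ along an unstable manifold, and put $\alpha=1-D_u$.

**(b) The preturbulent geometric Lorenz model** [13]. Let $g$ map each of $[-1,-c]$ and $[c,1]$ onto $[-1,1]$ by an expanding $C^{1+\beta}$ diffeomorphism. The intervals $(-c,0)$ and $(0,c)$ escape to different attractors, and each side of the exterior of $[-1,1]$ escapes to one attractor. Let $\Gamma$ be the invariant Cantor set of $g$, of dimension $D_u$.

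Suppose that, near each point of $\Sigma\cap\Omega$, the fate of $x$ is that of $\pi(x)$ under $g$, for a $C^1$ submersion $\pi$. In the model, $\pi$ flows to the cross-section and then projects along the stable foliation. Suppose that some interior point of $\Omega$ projects into $\Gamma$, and put $\alpha=1-D_u$.

**(c) Hyperbolic rational maps** with at least two attracting cycles, such as hyperbolic Newton maps. Here $d=2$, $\Sigma$ is the Julia set, and $\alpha=2-\dim\Sigma$.

**Theorem 3.** *In each case, for all small enough $\epsilon_0$, the fate map is $L$-regular with exponent $\alpha$ for some $L$. Moreover, $d-\alpha$ is the box-counting dimension of $\Sigma\cap\Omega$.*

Case (b) models the regime of the main example of [1], the Lorenz equations at $R=20.06$. We do not prove that those equations satisfy its hypotheses. Theorem 1 applies to them regardless.

## 4 Performance

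Call a method *non-adaptive* if it chooses all its initial conditions, possibly at random, before seeing any fate. The routines `Boxcount` and `Fdimension` of [1] are of this kind, as are all methods that use a fixed grid.

**Theorem 4.** *There is $L_0=L_0(d,\epsilon_0)$ with the following property. Let $\delta\le1/56$. Suppose that a randomized algorithm makes at most $Q$ queries and, for every $L_0$-regular fate map, finds $\alpha$ to within $\delta$ with probability at least $3/4$. Then*

$$Q\ge\frac1{4000\,\delta^2}.$$

*If the algorithm is non-adaptive, then $Q\ge0.4\cdot3^{\lfloor1/\delta\rfloor}$.*

The hard instances are basins of interval maps that are piecewise linear and expanding on their invariant Cantor sets, extended trivially in the other $d-1$ coordinates.

By (2), an estimate of $\bar f_n$ with relative error $1/2$ determines $\alpha$ to within $n^{-1}\log_3(2L)$. Hence the factor $n^2$ in Theorem 2(a) is also optimal.

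| Method | Queries to reach scale $\epsilon$ at fixed relative error |
|---|---|
| Uncertainty method [1, 2, 4] | $\epsilon^{-\alpha}$ |
| Output function method, on a line [5] | $\epsilon^{-(1-\alpha)}$ |
| `Ufraction` | $\log^2(1/\epsilon)$ |
| Lower bound for any algorithm | $\log^2(1/\epsilon)$ |

*Table 1: Orders of growth of the cost. The first three rows hold for each fixed system. The last is a worst case over the regular class.*

## 5 Conclusions

On regular boundaries, the number of trajectories needed to find the fractal dimension to accuracy $\delta$ is of order exactly $\delta^{-2}$. The required depth is reached by a branching walk whose cost is quadratic in the number of digits resolved, whereas direct sampling has a cost exponential in that number.

The gain is asymptotic, and we have not optimized the constants. We have not proved regularity for nonhyperbolic boundaries, or for general boundaries with several unequal expansion rates. For these, Theorem 1 still gives an unbiased estimator and reduces its cost and variance to the geometric quantities $V_k$ and $I_{k,n}$.

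## Appendix A. Analysis of the routines

### A.1 Mean and cost

A probe launched from $x$ at level $k$ ends at $y$ with density

$$P_k(x,y)=\frac{\mathbf 1\{x\not\sim y,\ |x-y|<\epsilon_k\}}{v_kq_k(x)},$$

which we set to zero if $q_k(x)=0$. The mean density of the children of $x$ is therefore $3^aK_k(x,y)$, where

$$K_k(x,y)=3^dP_k(x,y)\,\mathbf 1\{|x-y|<\epsilon_{k+1}\}\,\mathbf 1_{\Omega_{k+1}}(y).$$

Put $u_k=q_k\mathbf 1_{\Omega_k}$. The key identity is

$$u_k(x)K_k(x,y)=u_{k+1}(y)P_{k+1}(y,x)\quad\text{for almost all }(x,y). \tag{6}$$

Indeed, both sides equal $v_{k+1}^{-1}\mathbf 1\{x\not\sim y,\ |x-y|<\epsilon_{k+1},\ y\in\Omega_{k+1}\}$. To see this, note that these conditions force $x\in\Omega_k$. Also, by Fubini's theorem, the pairs that satisfy them while $q_k(x)=0$ or $q_{k+1}(y)=0$ form a null set.

Level 0 has mean density $M_0u_0$. Integrating (6) over $x$ shows by induction that level $k$ has mean density $M_ku_k$. Hence $\mathbb E\hat f=\bar f_n$.

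It also follows that, almost surely, every particle of level $k$ has $q_k(x)>0$. Its probes then terminate, after $1/q_k(x)$ draws on average. Integrating $1/q_k$ against $M_ku_k$ gives (4), and also the unbiased estimate of $f_n$ in section 2.1.

### A.2 Variance

Define $h_n=\mathbf 1_\Omega$ and $h_k(x)=\int K_k(x,y)h_{k+1}(y)\,dy$. A level-$k$ particle at $x$ has on average $(M_n/M_k)h_k(x)$ counted descendants.

The $N$ initial draws generate independent families. So the variance of the count is at most its mean plus the expected number of ordered pairs of distinct counted particles in the same family.

Classify each pair by its last common ancestor. The two particles descend from different probes of that ancestor, and the number $R$ of its probes satisfies $\mathbb E\,R(R-1)\le s^2$. Therefore

$$\operatorname{Var}\hat f\le\frac{\bar f_n}{M_n}+\sum_{k<n}\frac1{M_k}\int u_kh_k^2 . \tag{7}$$

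Put $\mu_k=u_kh_k$. By (6),

$$\mu_n=q_n\mathbf 1_\Omega,\qquad \mu_k(x)=\int\mu_{k+1}(y)P_{k+1}(y,x)\,dy .$$

Thus $\mu_k$ is the density of $X_k$ in the following reversed chain. Start $X_n=z$ from the measure $\mu_n$, of total mass $\bar f_n$, and draw $X_{j-1}$ from $P_j(X_j,\cdot)$. Summing the step lengths gives

$$|X_j-z|<\epsilon_j/2 . \tag{8}$$

Since $h_{n-1}\le3^d$ and $M_n\le3M_{n-1}$, the term $k=n-1$ of (7) is at most $3^{d+1}\bar f_n/M_n$.

Now let $k\le n-2$, put $y=X_{k+1}$, and suppose $P_{k+1}(y,x)>0$. By (8), $|y-z|<\epsilon_k/6$ and $|x-z|<\epsilon_k/2$. So the cube $B(z,\epsilon_k/6)$ lies in both $B(y,\epsilon_{k+1})$ and $B(x,\epsilon_k)$.

Let $p$ and $p'$ be the shares of this cube occupied by the fates of $x$ and $y$. Then

$$q_k(x)\ge6^{-d}(1-p),\qquad q_{k+1}(y)\ge2^{-d}(1-p').$$

The two fates differ, so one of $p,p'$ is at most $1/2$. Both are at most $1-\theta_k(z)$. Hence

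$$q_k(x)\,q_{k+1}(y)\ge\tfrac12\,12^{-d}\theta_k(z),\qquad \frac{P_{k+1}(y,x)}{q_k(x)}\le\frac{2\cdot36^d}{v_k\theta_k(z)} .$$

Integrating over the reversed chain gives, for almost every $x$ with $u_k(x)>0$,

$$h_k(x)=\frac{\mu_k(x)}{q_k(x)}\le\frac{2\cdot36^d}{v_k}\int_{\Omega\cap B(x,\epsilon_k/2)}\frac{q_n(z)}{\theta_k(z)}\,dz .$$

Finally, $\int u_kh_k^2=\int\mu_kh_k$ is the integral of $h_k(X_k)$ over a reversed chain started at $z'$. By (8), $|X_k-z'|<\epsilon_k/2$, so this integral is at most $2\cdot36^dI_{k,n}$. Substitution in (7) proves (5) and completes the proof of Theorem 1. ∎

### A.3 Proof of Theorem 2

Put $b=\log_3(2L)$, and consider a stage $(m,a,\eta',\gamma')$ with $|a-\alpha|\le2b/m$. Since $1\le\operatorname{vol}\Omega_0\le2^d$, for $k\le m$ we have

$$\frac{N}{2^d\,4L^2}\le M_k3^{-\alpha k}\le4L^2N .$$

Inserting (2) and (3) in (4) and (5) gives

$$\frac{\operatorname{Var}\hat f}{\bar f_m^{\,2}}\le\frac{8\cdot72^dL^5m}{N}\le\frac{\eta'^2}8,\qquad \mathbb E[\text{queries}]\le3^{d+3}L^3mN .$$

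By the Chebyshev and Markov inequalities, a run finishes within budget and has relative error at most $\eta'$ with probability at least $3/4$. By Hoeffding's inequality, the median of $r$ runs fails with probability at most $e^{-r/8}\le\gamma'$. Whatever the value of $a$, the stage costs at most $C_dL^8m^2\eta'^{-2}\ln(1/\gamma')$ queries.

Initially $|a_0-\alpha|\le\frac12\le2b$. If calibration stage $j$ succeeds, then (2) gives $3^{\alpha2^j}F\in[1/(2L),2L]$, so

$$|a_{j+1}-\alpha|\le b/2^{j}=2b/2^{j+1}.$$

Each stage therefore supplies the hypothesis needed by the next, including the final one, because $2^J\ge n$. The failure probabilities sum to at most $\gamma$.

The calibration costs at most a constant times

$$L^8\sum_{j<J}4^j\bigl(J-j+1+\ln(1/\gamma)\bigr)=O\bigl(L^8n^2\ln(1/\gamma)\bigr).$$

This proves (a). The same use of (2) shows that `Bdimension` has error at most $b/n\le\delta$, which proves (b).

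For (c), the points queried by probes of level $k$ have mean density at $y$ equal to

$$sM_k\int_{\{u_k>0\}}\frac{\mathbf 1\{|x-y|<\epsilon_k\}}{v_k}\,dx\le sM_k\le3^{d+1+k}N .$$

Step 1 contributes at most $2N$ more. So the queries of any run have mean density at most $3^n$ times its budget.

With exact fates, the probability that any query falls in the faulty set is thus at most $3^nQ\omega$. If none does, the exact and inexact computations coincide. ∎

## Appendix B. Regularity of the examples

Here $c$ and $C$ are positive constants, $\asymp$ means equality up to such constants, and $\Sigma_\epsilon$ is the open $\epsilon$-neighbourhood of $\Sigma$.

### B.1 A geometric criterion

Let $\Sigma$ be a closed null set off which $\chi$ is locally constant. Consider the following conditions, for $0<\epsilon\le r\le3\epsilon_0$ and all $\xi\in\Sigma$ within $2\epsilon_0$ of $\Omega$.

- **(G1)** Two different fates each fill a volume at least $cr^d$ of $B(\xi,r)$.
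- **(G2)** $\operatorname{vol}(\Sigma_\epsilon\cap B(\xi,r))\le Cr^d(\epsilon/r)^\alpha$.
- **(G3)** $\operatorname{vol}(\Sigma_\epsilon\cap\Omega)\ge c\epsilon^\alpha$.

**Lemma 1.** *Condition (G1) implies*

$$c\operatorname{vol}(\Sigma_{\epsilon_k/2}\cap\Omega)\le\bar f_k\le V_k\le\operatorname{vol}(\Sigma_{\epsilon_k}\cap\Omega_k), \tag{9}$$

$$I_{k,n}\le\frac C{v_k}\operatorname{vol}\{(z,z')\in(\Sigma_{\epsilon_n}\cap\Omega)^2:|z-z'|<\epsilon_k\}. \tag{10}$$

*Conditions (G1)–(G3) together imply regularity with exponent $\alpha$.*

*Proof.* A cube that misses $\Sigma$ has a single fate, so $q_k=0$ off $\Sigma_{\epsilon_k}$. If $x\in\Omega$ is within $\epsilon_k/2$ of $\xi\in\Sigma$, then $B(\xi,\epsilon_k/2)\subset B(x,\epsilon_k)$, and (G1) gives $q_k(x)\ge c$. This proves (9).

If $z\in\Omega$ and $q_n(z)>0$, some $\xi\in\Sigma$ lies within $\epsilon_n\le\epsilon_k/9$ of $z$. Then $B(\xi,\epsilon_k/18)\subset B(z,\epsilon_k/6)$, so $\theta_k(z)\ge c$. This proves (10).

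Now (2) follows from (9), (G3), and (G2) applied to a bounded number of cubes of half-side $3\epsilon_0$. In (10), the point $z$ ranges over a volume at most $C3^{-\alpha n}$. For each $z$, the point $z'$ lies in $\Sigma_{\epsilon_n}\cap B(\xi,2\epsilon_k)$, which has volume at most $Cv_k3^{-\alpha(n-k)}$. This gives (3). ∎

### B.2 Proof of Theorem 3

Conditions (G1)–(G3) are local. They survive bi-Lipschitz changes of coordinates and products with a cube, so by compactness we may check them in charts.

Call $\Gamma\subset\mathbb R^m$ *Ahlfors $D$-regular* if it carries a measure giving mass $\asymp r^D$ to small balls of radius $r$ centred on $\Gamma$. A maximal $\epsilon$-separated subset of $\Gamma\cap B(\xi,r)$ then has $\asymp(r/\epsilon)^D$ points. This yields (G2), (G3) and box-counting dimension $D$, with $\alpha=m-D$.

**Case (a).** For $p\in\Lambda$, let $\Gamma=\Lambda\cap W^u_{\rm loc}(p)$. We use three standard facts.

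1. $\Gamma$ is Ahlfors $D_u$-regular [14].
2. A short unstable arc centred on $\Lambda$ is expanded to a fixed small length with uniformly bounded distortion [14].
3. Holonomies along the codimension-one stable lamination are uniformly Lipschitz between smooth transversals [15].

The third fact comes from the following comparison. Take a transversal joining two nearby leaves, and the unstable arc joining the same leaves. Their images converge exponentially in the $C^1$ sense, up to a bounded time shift for a flow. They therefore reach a fixed small length with comparable expansion factors.

Choose smooth coordinates $(t,y)$ near $p$ with $W^u_{\rm loc}(p)=\{y=0\}$. The leaves forming $\Sigma$ are graphs $t=\phi_\tau(y)$ with $\tau\in\Gamma$. They are uniformly Lipschitz in $y$, and fact 3 gives

$$|\phi_\tau(y)-\phi_{\tau'}(y)|\asymp|\tau-\tau'| .$$

Interpolate linearly in $\tau$ across the gaps of $\Gamma$, and extend by translation beyond its ends. Then $(\tau,y)\mapsto(\phi_\tau(y),y)$ is a bi-Lipschitz chart in which $\Sigma$ is $\Gamma$ times a cube. Fact 1 now gives (G2), (G3) and the dimension.

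Each slab over a gap is connected and misses $\Sigma$, so it has a single fate. Since $p$ is in the closure of two basins, every unstable arc centred at $p$ meets two basins.

The basins are open and $\Lambda$ is compact. Hence all such arcs of a fixed small radius contain subarcs of length at least $c$ in two different basins. Fates are invariant under the dynamics, so fact 2 transfers this property to all smaller radii. This is (G1).

Finally, the dynamics carries a neighbourhood of each point of $\Sigma\cap\Omega$ diffeomorphically into one of these charts.

**Case (b).** By the submersion theorem it suffices to work on the line. The set $\Gamma$ is Ahlfors $D_u$-regular, and the iterates of $g$ have bounded distortion on their branches [14].

The boundary consists of $\Gamma$ and one preimage of 0 in each gap. By bounded distortion, this point cuts its gap into two parts of comparable length and different fates. Also, every interval of radius $r$ centred on $\Gamma$ contains a gap of length at least $cr$.

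This proves (G1) at points of $\Gamma$. At the cut point of a gap $G$, use its two sides if $r\le2|G|$. Otherwise use an interval of radius $r/2$ centred at an endpoint of $G$.

The gaps longer than $\epsilon$ have $\epsilon$-separated left endpoints in $\Gamma$. So at most $C(r/\epsilon)^{D_u}$ of them meet an interval of length $4r$. All other cut points lie within $\epsilon$ of $\Gamma$. This gives (G2). The set $\Gamma$ alone gives (G3) and the matching lower bound on the dimension.

**Case (c).** A hyperbolic Julia set is Ahlfors regular and is the boundary of every basin. Small discs centred on it are mapped to a fixed size by iterates of bounded distortion [16]. The compactness argument of case (a) then gives (G1). ∎

## Appendix C. Lower bounds

### C.1 Random self-similar boundaries

The fate will depend only on $x_1$. The *cell* of generation 0 is $[\sigma,\sigma+\frac13]$, with $\sigma$ uniform on $[\frac16,\frac12]$. Divide each cell of generation $j$ into nine equal parts.

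- Parts 2 and 4 are cells of generation $j+1$.
- Part 6 is such a cell with probability $p_j$, decided by an independent coin.
- Part 8 has fate $-$.

After $T$ generations, repeat the resulting pattern inside each cell of generation $T$, and continue indefinitely. All points never assigned the fate $-$ have fate $+$.

Up to a null set, these are the basins of a map that stretches each generation-$T$ cell linearly over the initial cell and sends the remaining intervals to two attracting fixed points. The boundary $\Sigma$ consists of the limiting Cantor set and the endpoints of the intervals of fate $-$.

Cells of generation $j$ have length $\ell_j=9^{-j}/3$. Let $Z_j$ be their number, and $Z_j(w)$ the number inside a cell $w$. Put $m_j=\prod_{i<j}(2+p_i)$.

**Lemma 2.** *Suppose $e^{-6}\le m_j/\lambda^j\le1$ for all $j\le T$, where $\lambda\in[2,3]$. With probability at least $0.95$, the fate map is $L_0(d,\epsilon_0)$-regular, with an exponent within $C/T$ of $1-\log_9\lambda$. Here $C$ is an absolute constant.*

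*Proof.* **Counting cells.** For a cell $w$ of generation $i$, the sequence $Z_{i+t}(w)\,m_i/m_{i+t}$, with $i+t\le T$, is a martingale starting at 1.

Its increment at step $t$ is a sum of at most $3^t$ conditionally independent centred variables bounded by 1, divided by a number at least $2^{t+1}$. The increment thus has $L^4$ norm at most $(\sqrt3/2)^t$. So the maximum $W_w$ of the martingale satisfies $\|W_w\|_4<9$.

Let $S_i=\sum_wW_w^2$, summed over generation $i$. Given that generation, $S_i$ has mean at most $81Z_i$ and variance at most $9^4Z_i$. Hence

$$\Pr(S_i>81Z_i+Am_i)\le9^4A^{-2}2^{-i},$$

which is summable in $i$. Markov's inequality for the initial cell's $W$ bounds all the ratios $Z_i/m_i$ from above at once.

For a lower bound, note that $Z_j/m_j\ge(2/3)^j$. Given generation 16, the martingale $Z_jm_{16}/(Z_{16}m_j)$, $j\ge16$, has variance at most $81\cdot2^{-16}$. By Kolmogorov's maximal inequality, it falls below $1/2$ with probability less than $0.005$.

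So with probability at least $0.95$, and with absolute constants, $Z_j\asymp m_j$ and $S_j\le Cm_j$ for all $j\le T$.

On this event put $\lambda_*=Z_T^{1/T}$. Then $(\lambda_*/\lambda)^T\asymp1$, so $\lambda_*^j\asymp m_j$ for $j\le T$. Because the pattern repeats with period $T$, for all $i\le j$ we obtain

$$Z_j\asymp\lambda_*^j,\qquad\sum_{w\text{ of generation }i}Z_j(w)^2\le C\lambda_*^{2j-i}. \tag{11}$$

Set $\alpha=1-\log_9\lambda_*$, which is within $C/T$ of $1-\log_9\lambda$.

**Condition (G1).** Suppose $\xi\in\Sigma$ lies in a cell shorter than $r$. Then it lies in one of length between $r/9$ and $r$, and parts 7 and 8 of that cell supply the two fates. Otherwise $\xi$ is an endpoint of part 8 of a cell of length at least $r$, and the two sides of $\xi$ supply them.

**Condition (2).** Given $\epsilon$, let $j$ be the first generation with $\ell_j\le\epsilon$. Every cell of generation $j$ meets $\Sigma$. Moreover, $\Sigma$ is covered by these cells together with $2\sum_{i<j}Z_i\le2Z_j$ earlier endpoints. So $\Sigma_\epsilon$ has length $\asymp Z_j\ell_j\asymp\epsilon^\alpha$, and the same holds within $[0,1]$. Now (9) gives (2).

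**Condition (3).** Let generations $i\le j$ correspond to $\epsilon_k$ and $\epsilon_n$. Cover $\Sigma_{\epsilon_n}$ by the following pieces:

- for each cell $w$ of generation $i$, the $\epsilon_n$-neighbourhood of $\Sigma\cap w$, of length at most $C\ell_jZ_j(w)$;
- at most $2Z_i$ intervals of length $2\epsilon_n$ around earlier endpoints.

These cells and endpoints belong to a grid of spacing $\ell_i$. Each piece is therefore within $\epsilon_k$ of a bounded number of others. The measure of the pairs at distance less than $\epsilon_k$ is then at most a constant times the sum of the squared lengths of the pieces.

After integrating out the other $d-1$ coordinates, (10) and (11) give

$$I_{k,n}\le C\ell_i^{-1}\ell_j^2\lambda_*^{2j-i}\asymp\epsilon_n^{2\alpha}\epsilon_k^{-\alpha}.$$

This is (3). ∎

### C.2 Proof of Theorem 4

Put $\Delta=14\delta\le1/4$ and $j_0=\lfloor1/\delta\rfloor$. Take $T>j_0$ so large that the error $C/T$ in Lemma 2 is below $\delta/10$. Consider three ensembles:

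- $E_0$: $p_j=\frac12$, with $\lambda=\frac52$;
- $E_1$: $p_j=\frac12+\Delta$, with $\lambda=\frac52+\Delta$;
- $E_2$: $p_j=\frac12$ for $j<j_0$ and $p_j=\frac12+\Delta$ afterwards, with $\lambda=\frac52+\Delta$.

All three satisfy the hypothesis of Lemma 2, since $(1+2\Delta/5)^{-j_0}\ge e^{-6}$. The two values of $1-\log_9\lambda$ differ by at least $\Delta/(2.75\ln9)>2.3\delta$.

The algorithm therefore distinguishes $E_0$ from $E_1$, and $E_0$ from $E_2$, with success probability at least $0.95\cdot0.75>0.7$ under each ensemble. In both comparisons, the distributions of what it observes are at total variation distance at least $0.4$.

**Arbitrary algorithms.** Compare $E_0$ with $E_1$, and reveal $\sigma$ at the start. Answer each query by descending through the cells that contain $x_1$. Reveal a coin only when $x_1$ falls in the corresponding part 6.

Under $E_0$, each new coin ends the descent with probability $1/2$. So at most $2Q$ coins are revealed on average. Each contributes relative entropy

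$$-\tfrac12\ln(1-4\Delta^2)\le3\Delta^2 .$$

By the chain rule, the relative entropy between the two records is at most $6Q\Delta^2$. Pinsker's inequality gives $0.4\le\sqrt{3Q}\,\Delta$, and hence $Q\ge1/(4000\delta^2)$.

**Non-adaptive algorithms.** Couple $E_0$ and $E_2$ by using the same $\sigma$ and the same coins in all generations below $j_0$. The two fate maps then agree outside the cells of generation $j_0$, whose total length is at most $3^{-j_0}/3$.

The shift $\sigma$ has density 3 and is independent of the coins. So a point chosen in advance falls in these cells with probability at most $3^{-j_0}$. Thus $0.4\le Q\,3^{-j_0}$. ∎
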